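# Equilibration Times and Lyapunov Exponents in Classical Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the α-FPUT chain suggest that an ensemble of width $\gamma$ equilibrates in a time close to $\ln(1/\gamma)/\Lambda$, where $\Lambda$ is the largest Lyapunov exponent. We derive the exact form of this law for every smooth Hamiltonian system with a compact regular energy surface. On the time scale $\ln(1/\gamma)$, ensemble averages relax in steps, and a step can occur only at a time $\ln(1/\gamma)/\lambda_j$, where $\lambda_j$ is a positive Lyapunov exponent. An explicit nondegeneracy condition removes all steps except the first. We verify it for an anharmonic kicked chain of any length, and show that the law with $\Lambda$ fails for the corresponding harmonic chain.

## 1 Introduction

Consider a system obeying $\dot q=\partial H/\partial p$, $\dot p=-\partial H/\partial q$ on a compact energy surface. An observable measured along one trajectory keeps fluctuating. Its average over a small cloud of initial conditions may nevertheless settle down, because the cloud spreads. We ask how long this takes.

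### 1.1 Thermalization from a Narrow Ensemble

Ganapa, Apte and Dhar [1, 2] studied this question numerically for the local kinetic energies of an α-Fermi–Pasta–Ulam–Tsingou (FPUT) ring of 32 particles. They found an equilibration time $\tau_{\rm eq}$ linear in $\ln(1/\gamma)$. The inverse slope was $3.3\times10^{-4}$ for an ensemble of full dimension and $2.2\times10^{-4}$ for an ensemble on a curve, while $\Lambda\approx4.1\times10^{-4}$. They explained the law by the growth $\gamma e^{\Lambda t}$ of the diameter of the cloud, and left the discrepancy open.

The diameter alone cannot decide the matter. When it reaches order one, the cloud is a thin filament, and its other unstable directions are still microscopic. One has to determine what an average over such a filament can see.

### 1.2 Problem Statements

We address the following problems.

- **The exact logarithmic law.** We find the limit of every ensemble average at time $c\ln(1/\gamma)$, with no assumption of hyperbolicity, ergodicity or mixing (Theorem 1). On a chaotic component, $\tau_{\rm eq}\sim\ln(1/\gamma)/\lambda_j$ for an exponent $\lambda_j$ determined by the observable and the tolerance (Corollary 2).
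- **The role of the largest exponent.** We give a condition under which all observables equilibrate abruptly at time $\ln(1/\gamma)/\Lambda$ (Theorem 7).
- **Application to chains.** On any chaotic component of the FPUT ring, the local kinetic energies start to relax exactly at $\ln(1/\gamma)/\Lambda$, and our condition becomes the nonvanishing of explicit integrals (Proposition 9). For a kicked chain we settle the question unconditionally (Theorem 10).

We do not prove that the FPUT ring has a chaotic component of positive measure, or that it satisfies the condition.

### 1.3 Methods Used in this Study

**Setting.** Let $M$ be a compact component of a regular energy surface of a smooth Hamiltonian. It has dimension $d$, a Riemannian metric, the flow $\Phi_t$ and the normalized Liouville measure $\mu$. We also allow kicked systems, that is, smooth symplectic maps of a compact manifold, in which case times are rounded to integers. Put $f=\Phi_1$. An observable is a bounded measurable function $A$, and $A_t=A\circ\Phi_t$.

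**Averaging over initial conditions.** Fix a measurable family of probability densities $\varphi(x,\cdot)$ on the tangent spaces $T_xM$. The average over the ensemble of centre $x$ and width $\gamma$ is

$$\langle A\rangle_{x,\gamma}(t)=\int_{T_xM}A_t(\exp_x\gamma\xi)\,\varphi(x,\xi)\,d\xi .$$

Norms of this quantity are taken in the centre $x$, with respect to $\mu$.

**Unstable manifolds.** Let $E^\lambda(x)$ be the Oseledets space with exponent $\lambda$. We write $E^{>\kappa}$, $E^{\le\kappa}$ and so on for sums of these spaces. The spectrum is symmetric about zero. Call $\kappa>0$ *admissible* if it is an exponent only on a null set, which excludes at most countably many values. Define

$$W^\kappa(x)=\Big\{y:\ \limsup_{t\to\infty}\tfrac1t\ln \operatorname{dist}(\Phi_{-t}x,\Phi_{-t}y)<-\kappa\Big\}.$$

Let $\mathcal I_\kappa$ be the σ-algebra generated by the functions that, outside a null set, are constant on each leaf $W^\kappa(x)$. Let $P_\kappa$ be the conditional expectation onto $\mathcal I_\kappa$. It commutes with the dynamics.

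We use three standard facts of Pesin theory.

**(F1)** [8, 9] Almost every $W^\kappa(x)$ is an immersed manifold tangent to $E^{>\kappa}(x)$. It does not change while $\kappa$ stays in a gap of the spectrum of $x$. The conditional measures of $\mu$ on the leaves are equivalent to leaf volume, and invariant sets are unions of leaves up to null sets. The same holds for stable leaves.

**(F2)** [8, 9] Let $U$ be an invariant set on which no exponent lies in $[\kappa-\delta,\kappa+\delta]$. There is $\beta\in(0,1]$, depending only on $f,\kappa,\delta$, such that $U$ is exhausted up to a null set by compact sets $Q$ with the following properties, for constants $C,s_0$ depending on $Q$.

- The space $E^{>\kappa}$ is $\beta$-Hölder on $Q$.
- For $y\in Q$, the leaf $W^\kappa(y)$ contains the points $z(y,w)=\exp_y(w+\psi_y(w))$, where $w\in E^{>\kappa}(y)$, $|w|\le s_0$ and $|\psi_y(w)|\le C|w|^2$.
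- If $y$ is drawn from $\mu|_Q$ and $w$ is uniform in the ball of radius $s\le s_0$, then the law of $z(y,w)$ is at most $C\mu$.

The last property follows from absolute continuity. Choose $Q$ so that the conditional densities vary by at most a factor 2 on these discs. The points of $Q$ from which a given $z$ can be reached then have leaf volume $O(s^{\dim E^{>\kappa}})$, which cancels the density of $w$.

**(F3)** [10] If $\kappa$ lies below all positive exponents on $U$, then $\mathcal I_\kappa$ restricted to $U$ is the Pinsker σ-algebra. It is therefore trivial when the dynamics on $U$ has the K-property.

The K-property holds, for example, on every weakly mixing component of positive measure with no zero exponent other than that of the flow direction [11].

## 2 Earlier Studies of the Logarithmic Time Scale

The estimate of a mixing time by the logarithm of the initial resolution goes back to Krylov [3]. Numerical comparisons of the relaxation of localized ensembles with Lyapunov exponents appear in [4] and [1, 2]. The role of chaos when the number of particles grows is a different question, discussed in [7].

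The closest exact result we know is that of Fannjiang and Wołowski [5]. For ergodic diagonalizable toral automorphisms they computed the logarithmic dissipation time under noise or coarse graining. Their time concerns the worst initial density, and its constant is an entropy per dimension. Ours concerns a fixed observable and a nonlinear system. For stochastic flows, equidistribution of the images of small sets was proved in [6].

The ergodic theory of strong unstable manifolds is an active subject. Classification and minimality results are known in low dimension or with a one-dimensional centre [15–18]. Brown, Eskin, Filip and Rodriguez Hertz [19] obtain extra invariance in general from a quantitative non-integrability hypothesis. Theorem 7 follows the principle of these works, that non-integrability creates additional invariance. It concerns only the Liouville measure, which permits a short direct proof.

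Two tools are borrowed. The proof of Theorem 1(a) adapts the weak-limit form of Hopf's argument [12]. Linear holonomies and the word "twisting" come from the theory of linear cocycles [13, 14]. To our knowledge, Theorem 1(b), the resulting step law and the criterion of Theorem 7 are new.

## 3 Dependence of the Equilibration Time on the Width of the Ensemble

### 3.1 The Step Law

**Theorem 1.** *Let $\kappa$ be admissible and put $T_\gamma=\kappa^{-1}\ln(1/\gamma)$. As $\gamma\to0$ the following hold.*

*(a) If $P_\kappa A=0$, then $\sup_{t\ge T_\gamma}\|\langle A\rangle_{\cdot,\gamma}(t)\|_1\to0$.*

*(b) If $P_\kappa A=A$, then*

$$\sup_{0\le t\le T_\gamma}\iint|A_t(\exp_x\gamma\xi)-A_t(x)|\,\varphi(x,\xi)\,d\xi\,d\mu(x)\to0 .$$

*Consequently, for every observable,*

$$\big\|\langle A\rangle_{\cdot,\gamma}(T_\gamma)-(P_\kappa A)\circ\Phi_{T_\gamma}\big\|_2\to0. \tag{1}$$

Thus at time $T_\gamma$ the ensemble has averaged over the leaves $W^\kappa$ and over nothing else. Where all exponents vanish, as for the Toda chain or on KAM tori, $P_\kappa$ is the identity. There is then no relaxation on any logarithmic time scale.

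Now let $U$ be a *chaotic component*: an ergodic component of positive measure with distinct positive exponents $\Lambda=\lambda_1>\dots>\lambda_k$, where $k\ge1$. Put $\lambda_0=\infty$ and $\lambda_{k+1}=0$. For $\lambda_{j+1}<\kappa<\lambda_j$, write $\mathcal I_j$ and $P_j$ for the restrictions of $\mathcal I_\kappa$ and $P_\kappa$ to $U$. Let $\mu_U$ be the normalized restriction of $\mu$, and $\bar A=\int A\,d\mu_U$. With norms in $L^2(\mu_U)$, define

$$\Delta_\gamma(t)=\|\langle A\rangle_{\cdot,\gamma}(t)-\bar A\|,\qquad \sigma_j=\|P_jA-\bar A\|,\qquad \tau_{\rm eq}(\gamma)=\inf\{t\ge0:\Delta_\gamma(t)\le\varepsilon\}.$$

Here $\sigma_0$ is the standard deviation of $A$, and $\sigma_0\ge\sigma_1\ge\dots\ge\sigma_k$.

**Corollary 2.** *If $1/\lambda_j<c<1/\lambda_{j+1}$, then $\Delta_\gamma(c\ln(1/\gamma))\to\sigma_j$. If $\sigma_j<\varepsilon<\sigma_{j-1}$, then*

$$\lim_{\gamma\to0}\frac{\tau_{\rm eq}(\gamma)}{\ln(1/\gamma)}=\frac1{\lambda_j}. \tag{2}$$

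If $U$ has the K-property, then $\sigma_k=0$. In that case (2) covers every tolerance $0<\varepsilon<\sigma_0$ apart from at most $k-1$ values.

### 3.2 Observables that have Relaxed

*Proof of Theorem 1(a).* Approximating $\varphi$ in $L^1(TM)$, we may take it smooth with compact support. Let $K_\gamma$ be the operator with $K_\gamma A_t=\langle A\rangle_{\cdot,\gamma}(t)$. Its kernel is supported within distance $C\gamma$ of the diagonal, is $O(\gamma^{-d})$, and has gradient $O(\gamma^{-d-1})$. So if $|g|\le1$, the function $K_\gamma^*g$ is bounded by $C$ and has Lipschitz constant $C/\gamma$.

Take $\gamma_n\to0$ and $t_n\ge T_{\gamma_n}$. Let $g_n$ be the sign of $K_{\gamma_n}A_{t_n}$, and put $h_n=(K^*_{\gamma_n}g_n)\circ\Phi_{-t_n}$. Then

$$\|K_{\gamma_n}A_{t_n}\|_1=\int Ah_n\,d\mu .$$

For $y\in W^\kappa(x)$ we have

$$|h_n(x)-h_n(y)|\le Ce^{\kappa t_n}\operatorname{dist}(\Phi_{-t_n}x,\Phi_{-t_n}y)\to0 .$$

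Let $h$ be a weak $L^2$ limit point of $(h_n)$. By the Banach–Saks theorem, $h$ is an almost everywhere limit of Cesàro means of a subsequence. It is therefore $\mathcal I_\kappa$-measurable, and $\int Ah\,d\mu=0$. This holds for every limit point, which proves (a). ∎

### 3.3 The Roughness Rate of an Observable

Part (b) is harder. A function constant on leaves is only measurable, and at time $T_\gamma$ the cloud is far outside the range of linearization. We measure how fast $A_t$ develops small scales, and show that a rate which is too large can always be lowered.

Times are integers in this subsection and the next. Put $\operatorname{osc}(G,\gamma)=\mathbb E|G(y)-G(x)|$, where $x$ has law $\mu$ and $y$ has law $\mu$ conditioned to the $\gamma$-ball about $x$. The *roughness rate* of $A$ is

$$r(A)=\inf\{\rho>0:\ \operatorname{osc}(A_t,e^{-\rho t})\to0\text{ as }t\to\infty\}.$$

Approximating $A$ in $L^1$ by Lipschitz functions shows that $r(A)\le\ln\operatorname{Lip}(f)$.

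Call a sequence of random points *tame* if, for every $\eta>0$, their laws are eventually at most $C_\eta\mu$ after an event of probability at most $\eta$ is discarded. Applying any iterates of $f$ preserves tameness.

We will use one sufficient condition repeatedly. Suppose $x$ has an absolutely continuous law. Suppose that, given $x$ and any auxiliary variables, $y$ has density at most $C\gamma^{-d}$ and lies within $C\gamma$ of $x$. If $C$ is almost surely finite and independent of $\gamma$, then $y$ is tame.

**Lemma 3.** *Let $t\to\infty$ along any sequence and let $y_t,y'_t$ be tame. If $e^{\rho t}\operatorname{dist}(y_t,y'_t)\to0$ in probability for some $\rho>r(A)$, then $A_t(y_t)-A_t(y'_t)\to0$ in probability.*

*Proof.* Choose $\rho'\le\rho$ with $\operatorname{osc}(A_t,e^{-\rho't})\to0$. Let $G_t$ be the average of $A_t$ over balls of radius $e^{-\rho't}$. Then $\|G_t-A_t\|_1\to0$, so we may replace $A_t$ by $G_t$ at tame points. The Lipschitz constant of $G_t$ is $O(e^{\rho't})$. ∎

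Now fix $\rho>0$, put $\gamma=e^{-\rho t}$, and magnify $A_t$ at this scale:

$$F_t(x,\xi)=A_t(\exp_x\gamma\xi).$$

Let $x$ have an absolutely continuous law. Call a random subspace $S\subset T_xM$ *flat* if, for every $R$,

$$\sup_{v\in S,\ |v|\le R}\ \int_{|\xi|\le R}|F_t(x,\xi+v)-F_t(x,\xi)|\,d\xi\to0\quad\text{in probability}.$$

We need three observations.

1. It suffices to show, for every $R$, that $F_t(x,\xi+v)-F_t(x,\xi)\to0$ in probability when $\xi$ and $v$ are uniform in the $R$-balls of $T_xM$ and $S$. Indeed, for fixed $v$, compare both terms with $F_t(x,\xi+w)$ and average over $w$ in the $R$-ball of $S$. The increments $w-v$ and $w$ lie in its $2R$-ball.
2. Finite sums of flat subspaces are flat, by the triangle inequality.
3. If $T_xM$ is flat for $x$ of law $\mu$, then $r(A)\le\rho$. Indeed, the law of the pair defining $\operatorname{osc}(\cdot,\gamma)$ is at most a constant times that of $(\exp_x\gamma\xi,\exp_x\gamma\xi')$, with $\xi,\xi'$ uniform in the ball of radius 2.

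### 3.4 Slow and Fast Directions

**Lemma 4.** *If $r=r(A)>\sigma\ge0$, then $E^{\le\sigma}(x)$ is flat for all $\rho<r$ sufficiently close to $r$.*

*Proof.* Choose $c_0$ with $\|D^2f^n\|\le Ce^{c_0n}$, and $\theta\in(0,1)$ with $c_0\theta\le r/2$. Put $n=\lfloor\theta t\rfloor$ and $\sigma'=(\sigma+r)/2$, and take $\rho\ge r/2$. For $\xi,v$ as in observation 1, the points $y=\exp_x\gamma\xi$ and $y'=\exp_x\gamma(\xi+v)$ are tame. Taylor's formula and Oseledets' theorem give

$$\operatorname{dist}(f^ny,f^ny')\le C\gamma|Df^n(x)v|+C\gamma^2e^{c_0n}\le C(x)\,\gamma e^{\sigma'n}.$$

The right side is at most $C'(x)e^{-\rho'(t-n)}$, where $\rho'=(\rho-\sigma'\theta)/(1-\theta)$. We have $\rho'>r$ as soon as $\rho>r-\theta(r-\sigma')$. Now apply Lemma 3 at time $t-n$ to $f^ny$ and $f^ny'$. ∎

**Lemma 5.** *Let $U,\kappa,\beta$ be as in (F2), and let $A$ be $\mathcal I_\kappa$-measurable. If $\rho>r(A)/(1+\beta)$, then $E^{>\kappa}(x)$ is flat for $x\in U$.*

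*Proof.* It suffices to treat $x$ in one of the sets $Q$. Take $\xi,v$ as in observation 1 and put $y=\exp_x\gamma\xi$. By the Lebesgue density theorem, $y\in Q$ with probability tending to one.

Transport $\gamma v$ parallelly to $y$ and project it orthogonally onto $E^{>\kappa}(y)$. Call the result $w$, and put $z=z(y,w)$. By (F2), $z$ is tame and

$$\operatorname{dist}\big(z,\exp_x\gamma(\xi+v)\big)\le C\gamma^{1+\beta}.$$

The points $y$ and $z$ lie on one leaf and have absolutely continuous laws, so $A_t(z)=A_t(y)$ almost surely. Since $(1+\beta)\rho>r(A)$, Lemma 3 compares $A_t(z)$ with $F_t(x,\xi+v)$. ∎

If $A$ vanishes outside an invariant set $U$, then $T_xM$ is flat for $x\notin U$. This follows from $|A_t|\le C1_U$ and the density theorem.

**Proposition 6.** *Let $U,\kappa$ be as in (F2). If $A$ is $\mathcal I_\kappa$-measurable and vanishes outside $U$, then $r(A)<\kappa$.*

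*Proof.* Suppose $r(A)\ge\kappa$, and take $\rho<r(A)$ close to $r(A)$. On $U$ we have $T_xM=E^{\le\sigma}\oplus E^{>\kappa}$ with $\sigma=\max(\kappa-\delta,0)$. Both summands are flat by Lemmas 4 and 5. Hence $T_xM$ is flat for $x$ of law $\mu$, and $r(A)\le\rho$, a contradiction. ∎

*Proof of Theorem 1(b).* By approximation we may take $\varphi$ bounded with compact support. The expression in (b) is then Lipschitz in $A$ for the $L^1$ norm, uniformly in $t$ and small $\gamma$. The family $\{A_s:0\le s\le1\}$ is compact in $L^1$, so integer times suffice.

The invariant sets on which no exponent is within $1/m$ of $\kappa$ exhaust $M$, and they belong to $\mathcal I_\kappa$. We may therefore assume that $A$ vanishes outside one of them. Then $r(A)<\kappa$.

Take $\gamma_n\to0$ and $t_n\le T_{\gamma_n}$. If $t_n$ stays bounded, the claim is continuity of translations in $L^1$. If $t_n\to\infty$, the tame points $x$ and $\exp_x\gamma_n\xi$ are within $Ce^{-\kappa t_n}$ of each other, and Lemma 3 applies.

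Finally, (1) follows from $A=P_\kappa A+(A-P_\kappa A)$ and boundedness. ∎

*Proof of Corollary 2.* Replace $A$ by $(A-\bar A)1_U$. Since $U$ is invariant, this changes $\Delta_\gamma$ by $o(1)$, uniformly in $t$. The first claim follows by applying Theorem 1 to $P_jA$ and $A-P_jA$, with admissible values of $\kappa$ on either side of $1/c$. It gives the upper bound in (2).

For the lower bound, take an admissible $\kappa\in(\lambda_j,\lambda_{j-1})$ and put $G=P_{j-1}A$. Let $x$ have law $\mu_U$ and $y=\exp_x\gamma\xi$. The law of $y$ tends to $\mu_U$ in total variation. By (b), uniformly for $t\le T_\gamma$,

$$\mathbb E[A_t(y)G_t(x)]=\mathbb E[A_t(y)G_t(y)]+o(1)=\sigma_{j-1}^2+o(1).$$

The Cauchy–Schwarz inequality gives $\Delta_\gamma(t)\ge\sigma_{j-1}-o(1)>\varepsilon$ for all these $t$. Now let $\kappa$ decrease to $\lambda_j$. ∎

### 3.5 Ensembles of Zero Volume

The limit (1) also holds for the uniform ensemble on the segment $\{\exp_x\gamma s\xi:0\le s\le1\}$. The norm is now taken over $(x,\xi)$ with law $\nu=\varphi\,d\xi\,d\mu$.

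Part (b) applies for each $s$. If $P_\kappa A=0$, the mean square of the segment average is

$$\int_0^1\!\!\int_0^1\!\!\int A_t(\exp_x\gamma s\xi)\,A_t(\exp_x\gamma s'\xi)\,d\nu\,ds\,ds' .$$

The geodesic flow for time $\gamma s$ changes $\nu$ by $o(1)$ in total variation. So the inner integral equals $\int A_t(x)A_t(\exp_x\gamma(s'-s)\xi)\,d\nu+o(1)$. For $s\ne s'$ this tends to zero by (a), applied to a rescaled $\varphi$.

A typical segment therefore relaxes at the same times as a ball.

## 4 Relation to the Largest Lyapunov Exponent

### 4.1 Twisted Exponents

Let $U$ be a chaotic component and fix a small $r_0>0$. Let $W^{ss}(x)$ consist of the points $x'$ whose forward orbit under $f$ stays within $r_0$ of that of $x$ and satisfies

$$\limsup_{m\to\infty}\tfrac1m\ln\operatorname{dist}(f^mx,f^mx')\le-\Lambda .$$

This is a neighbourhood of $x$ in its strongest stable manifold.

We use exponential charts along the orbit of $x$. Write $f_m$ for $f$ in these charts, $L_m=Df_m(0)$, and $b_m$ for the coordinate of $f^mx'$. A tangent vector $v'$ at $x'$ has chart coordinates $v'_m$ that evolve by

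$$v'_{m+1}=L_mv'_m+h_m,\qquad h_m=(Df_m(b_m)-L_m)v'_m .$$

The forcing $h_m$ grows at most subexponentially, because the orbits approach each other at rate $\Lambda$ and $v'_m$ grows at rate at most $\Lambda$. Let $\Pi_m$ be the Oseledets projection onto $E^{>0}(f^mx)$. For $v'\in E^{>0}(x')$, the series

$$\mathcal Hv'=\Pi_0v'_0+\sum_{m\ge0}(L_m\cdots L_0)^{-1}\Pi_{m+1}h_m \tag{3}$$

therefore converges.

By variation of constants, $\mathcal Hv'$ is the unique vector of $E^{>0}(x)$ whose images $v_m$ differ from $v'_m$ at most subexponentially. So $\mathcal H:E^{>0}(x')\to E^{>0}(x)$ is injective, hence an isomorphism, and it commutes with the dynamics. Extend it by any measurable isomorphism $E^{\le0}(x')\to E^{\le0}(x)$. Then $v_m-v'_m$ is subexponential for every $v'$.

**Definition.** An exponent $\lambda\in(0,\Lambda)$ is *twisted* if, for almost every $x\in U$, the $E^\lambda(x)$-components of the vectors

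$$\mathcal Hv',\qquad v'\in E^{>\lambda}(x'),\quad x'\in W^{ss}(x),$$

span $E^\lambda(x)$, even after any set of $x'$ of zero leaf volume is removed.

For a simple exponent, this only asks that the component be nonzero for a set of $x'$ of positive leaf volume.

**Theorem 7.** *If $\lambda_{j+1}$ is twisted, then $\mathcal I_j=\mathcal I_{j+1}$, so no observable has a step at time $\ln(1/\gamma)/\lambda_{j+1}$. If $U$ has the K-property and $\lambda_2,\dots,\lambda_k$ are twisted, then for every observable*

$$\lim_{\gamma\to0}\Delta_\gamma\big(c\ln(1/\gamma)\big)=\begin{cases}\sigma_0,&0<c<1/\Lambda,\\ 0,&c>1/\Lambda .\end{cases}$$

*In particular, $\tau_{\rm eq}\sim\ln(1/\gamma)/\Lambda$ for every tolerance $0<\varepsilon<\sigma_0$.*

### 4.2 Removal of the Later Steps

The orbits of $x$ and $x'$ have the same future, so $A_t$ should look the same near both points. A direction that is flat at $x'$ should then be flat at $x$ too. The next lemma, proved in Appendix A, makes this precise.

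Write $X\lesssim Y$ if, for every $\eta>0$, $X\le C_\eta e^{\eta t}Y$ for large $t$. The constant may depend on $x,x'$ and $R$.

**Lemma 8.** *Let $x\in U$ and $x'\in W^{ss}(x)\cap U$ be Oseledets regular. Put $\gamma=e^{-\rho t}$ and $n=\lfloor\theta t\rfloor$, where $0<\theta<\rho/\Lambda$. For large $t$ there is a map $\Psi_t$ from the $R$-ball of $T_{x'}M$ to $T_xM$ with*

$$\|\Psi_t-\mathcal H\|_{C^1}\lesssim\gamma e^{\Lambda n},\qquad \operatorname{dist}\big(f^n\exp_{x'}\gamma\xi,\ f^n\exp_x\gamma\Psi_t(\xi)\big)\lesssim e^{-\Lambda n}+\gamma .$$

*Proof of Theorem 7.* Put $\lambda=\lambda_{j+1}$. Let $A$ be $\mathcal I_j$-measurable and vanish outside $U$. Proposition 6, with $\kappa$ decreasing to $\lambda$, gives $r(A)\le\lambda$. Suppose that $r(A)=\lambda$.

Choose $\theta$ with $\lambda/(\Lambda+\lambda)<\theta<\lambda/\Lambda$. Then choose $\rho<\lambda$ so close to $\lambda$ that Lemmas 4 and 5 make $E^{<\lambda}$ and $E^{>\lambda}$ flat, and so that

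$$\rho>\Lambda\theta>\lambda(1-\theta),\qquad 2\rho-\Lambda\theta>\lambda . \tag{4}$$

Draw $x$ from $\mu_U$, and draw $x'$ from a law equivalent to leaf volume on $W^{ss}(x)$. By (F1), $x'$ lies in $U$ and has an absolutely continuous law. For $\xi$ uniform in the $R$-ball, put

$$y'=\exp_{x'}\gamma\xi,\qquad y=\exp_x\gamma\Psi_t(\xi),\qquad y''=\exp_x\gamma\mathcal H\xi .$$

All three points are tame. For $y$, this holds because $\Psi_t$ converges in $C^1$ to an invertible linear map.

By Lemma 8 and (4), $\operatorname{dist}(f^ny,f^ny')$ is exponentially smaller than $e^{-\lambda(t-n)}$. Lemma 3 at time $t-n$ gives $A_t(y)-A_t(y')\to0$. Similarly, $\operatorname{dist}(y,y'')\lesssim e^{-(2\rho-\Lambda\theta)t}$ is exponentially smaller than $e^{-\lambda t}$, so $A_t(y)-A_t(y'')\to0$. Hence

$$F_t(x',\xi)-F_t(x,\mathcal H\xi)\to0\quad\text{in probability}.$$

Since $E^{>\lambda}(x')$ is flat at $x'$, the space $\mathcal HE^{>\lambda}(x')$ is flat at $x$.

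Now draw $x'_1,x'_2,\dots$ independently, given $x$. For each $m$, the space

$$E^{<\lambda}(x)+E^{>\lambda}(x)+\sum_{i\le m}\mathcal H_iE^{>\lambda}(x'_i)$$

is flat. Because $\lambda$ is twisted, it equals $T_xM$ with probability tending to one as $m\to\infty$. So $T_xM$ is flat and $r(A)\le\rho<\lambda$, a contradiction.

Thus $r(A)<\lambda$. Take an admissible $\kappa<\lambda$ larger than both $r(A)$ and $\lambda_{j+2}$, and put $\gamma=e^{-\kappa t}$. For a bounded, compactly supported $\varphi$, Lemma 3 gives $\|\langle A\rangle_{\cdot,\gamma}(t)-A_t\|_2\to0$. Comparison with (1) yields $A=P_\kappa A$.

This proves $\mathcal I_j\subset\mathcal I_{j+1}$, and the reverse inclusion is immediate. The remaining claims follow from (F3) and Corollary 2. ∎

## 5 Thermalization in Chains

### 5.1 The FPUT Ring

Consider the ring of $N\ge3$ particles with

$$H=\sum_i\Big[\frac{p_i^2}2+V(r_i)\Big],\qquad r_i=q_{i+1}-q_i,\qquad V(r)=\frac{r^2}2+\frac{\alpha r^3}3,$$

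and with $\sum q_i=\sum p_i=0$. For $0<E<1/(6\alpha^2)$, the component of the energy surface that surrounds the origin is compact and regular. Theorem 1 and Corollary 2 therefore apply. Put $T_i=p_i^2/2$.

**Proposition 9.** *Let $U$ be a chaotic component.*

*(i) At least one $T_i$ has $\sigma_1<\sigma_0$. So the local kinetic energies start to relax exactly at time $\ln(1/\gamma)/\Lambda$.*

*(ii) Let $\lambda\in(0,\Lambda)$ be a simple exponent. Let $w(t)$ and $v'(t)$ solve the linearized equations along the orbits of $x$ and $x'\in W^{ss}(x)$, with $0\ne w(0)\in E^{-\lambda}(x)$ and $v'(0)\in E^{>\lambda}(x')$. Denote their bond components by $w_i,v'_i$. The $E^\lambda$-component of $\mathcal Hv'$ is nonzero if and only if*

$$\Theta=2\alpha\int_{-\infty}^{\infty}\sum_i\big[r'_i(t)-r_i(t)\big]\,w_i(t)\,v'_i(t)\,dt\ne0 . \tag{5}$$

*Proof.* (i) Otherwise every $T_i\circ\Phi_t$ with $t$ rational is $\mathcal I_1$-measurable. By (F1) we can choose distinct nearby points $x,y$ on one leaf at which all these functions agree, and at which each $p_i$ is nonzero and has the same sign.

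The momenta along the two orbits then agree for small $t$, and by analyticity for all $t$. The difference of the positions is therefore constant. It tends to zero as $t\to-\infty$, so $x=y$, a contradiction.

(ii) Let $\omega=\sum dq_i\wedge dp_i$. On $T_xM$, the form $\omega(w(0),\cdot)$ is nonzero on $E^\lambda$ and vanishes on the other Oseledets spaces. The function $\omega(w(t),v'(t))$ tends to $\omega(w(0),\mathcal Hv')$ as $t\to\infty$, since $w$ decays exponentially. It tends to zero as $t\to-\infty$, since $v'$ decays faster than $w$ grows.

By the linearized equations, its derivative is $-\sum_i[V''(r'_i)-V''(r_i)]w_iv'_i$, which decays exponentially at both ends. Integration gives $\omega(w(0),\mathcal Hv')=-\Theta$. ∎

On a K component with simple spectrum, the law proposed in [1, 2] thus holds whenever, for each of the at most $N-3$ smaller positive exponents, the integral (5) does not vanish almost everywhere. For $N=3$ there is no such exponent. If $U$ is also invariant under the cyclic shift, the limiting values $\bar T_i$ are equal, which is local equipartition.

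### 5.2 Comparison of a Harmonic and an Anharmonic Kicked Chain

Let $N\ge2$ and $(Kq)_i=2q_i-q_{i-1}-q_{i+1}$, with $q_0=q_{N+1}=0$. On $\mathbb T^N\times\mathbb T^N$, consider the symplectic map $f_a$ given by

$$p\mapsto\tilde p=p+Kq+a(1-\cos2\pi q_1)\,e_1,\qquad q\mapsto q+\tilde p .$$

For $a=0$ this is a chain of coupled cat maps, of the kind studied in [20]. The term in $a$ is an anharmonic force on one site, quadratic at small displacement as in the α-FPUT chain.

**Theorem 10.** *For every $N\ge2$ there is $a_0>0$ such that the following hold.*

*(i) For $a=0$, the map has the K-property, but $A=\cos2\pi(q_1+(-1)^Nq_N)$ has $\tau_{\rm eq}\sim\ln(1/\gamma)/\lambda_2$, with $\lambda_2<\Lambda$.*

*(ii) For $0<|a|<a_0$, every nonconstant observable has $\tau_{\rm eq}\sim\ln(1/\gamma)/\Lambda$.*

*Both statements hold for every tolerance $0<\varepsilon<\sigma_0$.*

*Proof.* The matrix $K$ has eigenvalues and eigenvectors

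$$k_j=2+2\cos\frac{j\pi}{N+1},\qquad \phi_j(i)=(-1)^i\sin\frac{ij\pi}{N+1}.$$

The linear map $L=f_0$ has eigenvalues $m_j^{\pm1}$, where $m_j+m_j^{-1}=2+k_j$ and $m_1>\dots>m_N>1$. The position part of each corresponding eigenvector is a nonzero multiple of $\phi_j$.

For small $a$, the map $f_a$ is a volume-preserving Anosov map, so it has the K-property. Its splitting into lines persists, with rates close to $m_j^{\pm1}$. These lines and the local strongest stable curves depend continuously on $a$ and on the point [21].

(i) We have $\phi_j(N)=(-1)^{N+j}\phi_j(1)$. So the form $q_1+(-1)^Nq_N$ vanishes on $\phi_1$ and does not vanish on $\phi_2$. Hence $\sigma_1=\sigma_0$ and $\sigma_2=0$, and Corollary 2 applies.

(ii) Fix $j\ge2$. The origin is a fixed point, and $Df_a(0)=L$. Take $x=0$, and let $x'$ be the point of its local strongest stable curve with $q_1=s$. Let $v'$ span the most expanded line at $x'$, normalized by $\delta q_1(v')=1$. Write $x'_n,v'_n$ for the iterates, $n\in\mathbb Z$.

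The form $\ell_j(\delta q,\delta p)=\phi_j\cdot((m_j-1)\delta q+\delta p)$ satisfies $\ell_j\circ L=m_j\ell_j$. Therefore

$$m_j^{-n-1}\ell_j(v'_{n+1})-m_j^{-n}\ell_j(v'_n)=2\pi a\,\phi_j(1)\,m_j^{-n}\sin\big(2\pi q_1(x'_n)\big)\,\delta q_1(v'_n).$$

The quantity $m_j^{-n}\ell_j(v'_n)$ tends to $\ell_j(\mathcal Hv')$ as $n\to\infty$, and to zero as $n\to-\infty$. We sum over $n$. The terms divided by $a$ are bounded by a two-sided geometric series, uniformly for small $a$. Dominated convergence gives

$$\lim_{a\to0}\frac{\ell_j(\mathcal Hv')}{2\pi a\,\phi_j(1)}=g_j(s):=\sum_{n\in\mathbb Z}\Big(\frac{m_1}{m_j}\Big)^n\sin(2\pi m_1^{-n}s).$$

The function $g_j$ is not identically zero, because its Fourier transform has nonzero point masses at the distinct frequencies $\pm m_1^{-n}$. Moreover $g_j(s/m_1)=(m_j/m_1)g_j(s)$, so $g_j(s)\ne0$ for some arbitrarily small $s$. For this $s$ and all small $a\ne0$, the $j$-th component of $\mathcal Hv'$ is nonzero.

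For small $a$, the series (3) converges uniformly in $(x,x')$. So this component remains nonzero on an open set of pairs. The set of $x$ for which it is nonzero on a positive length of $W^{ss}(x)$ therefore has positive measure. This set is forward invariant, so it has full measure by ergodicity.

Thus $\lambda_2,\dots,\lambda_N$ are all twisted, and Theorem 7 applies. ∎

## 6 Conclusion

### 6.1 Outcomes of the Study

- The logarithmic dependence on the width, observed in [1, 2] at one set of parameters, is a theorem on every K chaotic component of a smooth Hamiltonian system. Its slope is the reciprocal of a Lyapunov exponent.
- Relaxation can begin no earlier than $\ln(1/\gamma)/\Lambda$. On a K component it is complete just after $\ln(1/\gamma)/\lambda_k$.
- The largest exponent does not always give the equilibration time, even for a uniformly chaotic, mixing chain. It does so when the smaller exponents are twisted. In the kicked chain, one weakly anharmonic site is enough.

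### 6.2 Limitations of the Study

For the FPUT ring, Theorem 1 holds unconditionally. The existence of a chaotic component, its K-property and the nonvanishing of (5) remain unproved.

The results concern typical centres and the limit $\gamma\to0$ at fixed $N$, and they give no rate of convergence. The simulations in [1, 2] use one special centre and an energy above $1/(6\alpha^2)$, so they are not literally covered. Both measured inverse slopes lie below $\Lambda$, which is the side allowed by (2). Our results do not decide whether this reflects a later step or the finite value of $\gamma$.

The blast-wave problem, which forms the second part of [1], is not treated here.

### 6.3 Future Directions

The integrals (5) involve only trajectories and Lyapunov vectors, so they could be evaluated numerically for the FPUT ring. It would also be interesting to determine the width of the steps, and to let $N$ grow as $\gamma$ decreases.

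## Appendix A Shadowing along the Strongest Stable Manifold

We prove Lemma 8 in the charts of Section 4.1. The maps $f_m$ have uniformly bounded derivatives of orders one to three. For $0\le l\le m\le n$, Oseledets regularity and the definition of $\mathcal H$ give

$$|b_m|\lesssim e^{-\Lambda m},\qquad \|Df^{m-l}(f^lx')\|\lesssim e^{\Lambda(m-l)},\qquad |v_m-v'_m|\lesssim1 .$$

Here $v'_m$ and $v_m$ are the linearized orbits of $\xi$ and $\mathcal H\xi$.

The recursion $e_{m+1}=L_me_m+R_m$, for $0\le m<n$, has a solution $e=\mathcal GR$ that is linear in $R$ and satisfies $\max|e_m|\lesssim\max|R_m|$. To obtain it, solve the $E^{\le0}$-component forward from zero at time $0$, and the $E^{>0}$-component backward from zero at time $n$.

**The orbit near $x'$.** Write the orbit of $\exp_{x'}\gamma\xi$ as $b_m+z_m$. Then $z_0=\gamma v'_0+O(\gamma^2)$ and

$$z_{m+1}=f_m(b_m+z_m)-f_m(b_m)=Df_m(b_m)z_m+O(|z_m|^2).$$

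Since $\gamma e^{\Lambda n}$ is exponentially small in $t$, variation of constants and induction give

$$|z_m|\lesssim\gamma e^{\Lambda m},\qquad |z_m-\gamma v'_m|\lesssim\gamma^2e^{2\Lambda m}.$$

Differentiating the recursion gives the same bounds for the $\xi$-derivatives.

**The orbit near $x$.** We seek an orbit of the form $u_m=z_m+\delta_m$, where $\delta_m=\gamma(v_m-v'_m)+e_m$. Put

$$G_m(z)=f_m(b_m+z)-f_m(b_m)-f_m(z).$$

Then $G_m(0)=0$, $DG_m(0)=Df_m(b_m)-L_m$ and $\|G_m\|_{C^2}\le C|b_m|$. The equation $u_{m+1}=f_m(u_m)$ becomes $e_{m+1}=L_me_m+R_m(e,\xi)$, where

$$R_m=\big[f_m(z_m+\delta_m)-f_m(z_m)-L_m\delta_m\big]-\big[G_m(z_m)-\gamma\,DG_m(0)v'_m\big].$$

The first bracket is at most $C(|z_m|+|\delta_m|)|\delta_m|$. The second is at most $C|b_m|(|z_m|^2+|z_m-\gamma v'_m|)$. On the set $\max|e_m|\le\gamma$, these bounds and their differentiated forms give

$$|R_m|+|\partial_\xi R_m|\lesssim\gamma^2e^{\Lambda n},\qquad |\partial_eR_m|\lesssim\gamma e^{\Lambda n}.$$

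For large $t$, the map $e\mapsto\mathcal GR(e,\xi)$ is therefore a contraction of this set. Its fixed point is $C^1$ in $\xi$ and satisfies $|e|+|\partial_\xi e|\lesssim\gamma^2e^{\Lambda n}$.

Define $\Psi_t(\xi)=u_0/\gamma$. Since $u_0=\gamma\mathcal H\xi+(z_0-\gamma v'_0)+e_0$, the first estimate of the lemma follows. At time $n$ the two orbits differ by $b_n-\delta_n$, which is $\lesssim e^{-\Lambda n}+\gamma$. This is the second estimate. ∎
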